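\documentclass{amsbook}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bH}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tl}{\operatorname{TL}}
\newcommand{\km}{\operatorname{KM}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{chapter}

\begin{document}

\title[Analytic Quasi-Periodic Solutions]{Analytic Quasi-Periodic Solutions of the Toda and Kac-van Moerbeke Hierarchies without the Finite-Gap Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all real-valued solutions of the Toda and Kac-van Moerbeke hierarchies that are analytic and quasi-periodic in time, with values in $\ell^\infty(\Z)$ and a Diophantine frequency vector. No spectral, smallness, or spatial recurrence hypothesis is made. The Lax operators that occur are precisely the reflectionless ones over an explicit family of sets, generally with infinitely many gaps, with finitely many standing solitons allowed. In the absence of solitons, quasi-periodicity in time forces almost periodicity in space.
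\end{abstract}

\maketitle

\chapter{Introduction}

The aim of this paper is to find all real-valued solutions of the Toda and Kac-van Moerbeke ($\km$) hierarchies that are analytic and quasi-periodic in time with Diophantine frequencies.

Bulla, Gesztesy, Holden, and Teschl \cite{BGHT} obtained all real quasi-periodic \emph{finite-gap} solutions of these hierarchies. For the Toda flows, later work treated complex finite-gap data \cite{GHT} and reflectionless data with infinitely many gaps. In the latter case Vinnikov and Yuditskii \cite{ViY} and Binder, Damanik, Luki\'c, and VandenBoom \cite{BDLV} obtained solutions that are almost periodic in time, building on Sodin and Yuditskii \cite{SY}; see \cite{LYZZ} for subcritical quasi-periodic data. These results all assume a spectral property and deduce recurrence in time. In the opposite direction, the only classification we know of is that of the stationary solutions (cf.\ \cite{BGHT}, \cite{Rem}). We start from quasi-periodicity in time and derive the spectral structure. The argument has three parts:\\
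(i) A rigidity theorem for Lyapunov exponents, which comes from the commutation of the flow with the lattice shift.\\
(ii) Quantitative Floquet theory in the time variable.\\
(iii) Estimates for the solutions in \cite{BGHT} that are uniform in the genus.

To describe the results, let $(S^\pm f)(n)=f^\pm(n)=f(n\pm1)$ and consider the Jacobi operator $H=aS^++a^-S^--b$ in $\ell^2(\Z)$, with $a,b$ real and bounded and $a(n)\ne0$. The signs of $a$ are immaterial, so we take $a(n)>0$. The equation $\tl_r$, with arbitrary summation constants, is
\begin{equation}\label{lax}
\dot H=[p(H)_+-p(H)_-,H].
\end{equation}
Here $p$ is a real monic polynomial of degree $r+1$, and the subscripts denote the strictly upper and lower triangular parts. The equation $\km_r$ is \eqref{lax} for $D=\rho S^++\rho^-S^-$ and the polynomial $p(z^2)$.

We write $|\cdot|$ for the maximum norm and fix $\om\in\R^d$ such that, for some $c>0$ and $\tau\ge1$,
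\begin{equation}\label{dio}
|k\cdot\om|\ge c|k|^{-\tau},\quad k\in\Z^d\setminus\{0\}.
\end{equation}
A solution is called \emph{$\om$-analytic} if $H(t)=\bH(\om t)$, where $\bH$ is a bounded holomorphic function, in the operator norm, on a strip
\[
S_\eta=\{\theta\in\C^d/\Z^d:|\Im\theta|<\eta\}
\]
around $\T^d=\R^d/\Z^d$.

A nonempty compact set $E\subset\R$ without isolated points is called \emph{$p$-regular} if there is a continuous function $u:\C\to\R$ with
\begin{equation}\label{u}
u\text{ harmonic off }E,\qquad u|_E=0,\qquad u-\Re p\text{ bounded}.
\end{equation}
By the maximum principle $u$ is unique, and $u(\bar z)=u(z)$. In $\C_+$ write $u=\Re w$, where $w$ is holomorphic and real near $\pm\infty$. A \emph{gap} is a component of $\R\setminus E$; the two rays are included. On a gap $J$ the function $\Im w$ equals a constant $\pi V(J)$. For finite-gap sets, $dw$ is the normalized Abelian differential of the second kind that governs the flow, and the $V(J)$ are the time frequencies. We call $E$ \emph{$(p,\om)$-admissible} if it is $p$-regular and there are $C,c>0$ and labels $k(J)\in\Z^d$ such that
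\begin{equation}\label{adm}
V(J)=k(J)\cdot\om,\qquad h(J):=\max_J|u|\le Ce^{-c|k(J)|}
\end{equation}
for every bounded gap. The rays receive the label $0$. Finally, put
\[
\mathcal N(E)=\{\lam\in\R\setminus E:u(\lam)=0\}.
\]
This set turns out to have at most $r+1$ points. Our results are the following.\\
($\alpha$) A solution of $\tl_r$ is $\om$-analytic if and only if $H(0)$ is reflectionless on a $(p,\om)$-admissible set $E$ and $E\subseteq\sigma(H(0))\subseteq E\cup\mathcal N(E)$ (Theorem~\ref{main}).\\
($\beta$) Every such solution is a limit of the theta function solutions of \cite{BGHT}. If $H(0)$ has no eigenvalues, the solution is almost periodic in $(n,t)$ (Corollary~\ref{cons}).\\
($\gamma$) The corresponding classification holds for the $\km$ hierarchy (Theorem~\ref{kmthm}).

Analyticity and \eqref{dio} are used in an essential way. We make no claim about less regular solutions or about Liouville frequencies.

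Chapter~\ref{c2} introduces the temporal Floquet exponent. Chapters~\ref{c3} and \ref{c4} contain parts (i) and (ii). Admissible sets are studied in Chapter~\ref{c5}, and the two classifications are proved in Chapters~\ref{c6} and \ref{c7}. Appendix~\ref{app} parametrizes all admissible sets for $r=0$ and shows that infinitely many gaps occur for every $d\ge2$. The letters $C,c$ denote positive constants that may change from line to line.

\chapter{The Toda Hierarchy and the Temporal Floquet Exponent}\label{c2}

In this chapter and the next, $\bH(\om t)$ is an $\om$-analytic solution of \eqref{lax}. Put $\partial_\om=\om\cdot\nabla_\theta$. By density and analytic continuation, \eqref{lax} holds on $S_\eta$ with $\partial_\om$ in place of $d/dt$. The spectrum $\sigma$ of $\bH(\theta)$ is the same for all real $\theta$.

\begin{lem}\label{lower}
After decreasing $\eta$, one has $|a(n,\theta)|\ge c$ on $\Z\times S_\eta$.
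\end{lem}

\begin{proof}
Put $A=p(\bH)$ and $j_n=\sum_{l\le n<m}A(l,m)^2$. Equation \eqref{lax} gives $\partial_\om A(n,n)=2(j_n-j_{n-1})$. Thus the mean of $j_n$ over $\T^d$ is independent of $n$. It is positive, since $A(n,n+r+1)=a(n)\cdots a(n+r)$. As $j_n\le Ca(n)^2$, we get $\max_{\T^d}|a(n,\cdot)|\ge c$.

Next, $\partial_\om a(n)$ is a holomorphic multiple of $a(n)$. A zero of $a(n,\cdot)$ would therefore spread to a whole torus $\T^d+iy$ and force $a(n,\cdot)\equiv0$. So there are no zeros, and the theorems of Montel and Hurwitz give the claim.
\end{proof}

For a solution of $H\psi=z\psi$ put $\Psi(n)=(\psi(n),a(n)\psi(n+1))^T$. The transfer matrices in $n$ then have determinant one. By \cite[Ch.~2]{BGHT}, the compatible evolution $\dot\psi=(p(H)_+-p(H)_-)\psi$ reads at $n=0$
\[
\dot\Psi=B(z,\theta+\om t)\Psi,\qquad
B=\begin{pmatrix}G_{r+1}&2F_r\\-2a^2F_r^+&-G_{r+1}\end{pmatrix},
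\]
where $F_r,G_{r+1}$ are real polynomials in $z$ and finitely many of the coefficients $a,b$. Let $M_t(z,\theta)$ be the fundamental matrix with $M_0=1$, and define
\[
L(z,y)=\lim_{t\to\infty}\frac1t\int_{\T^d}\log\|M_t(z,x+iy)\|\,dx .
\]
The limit is an infimum and is decreasing along $t=2^j$. Hence $L(z,\Im\theta)$ is plurisubharmonic. In particular, $L$ is subharmonic in $z$ and convex in $y$.

For $z\notin\sigma$ and real $\theta$, let $\psi_\pm$ be the solutions that are square summable at $\pm\infty$. The \emph{Weyl lines}, spanned by $\Psi_\pm=\Psi_\pm(0)$, are transversal, holomorphic in $z$, continuous in $\theta$, and invariant under $M_t$ (cf.\ \cite[Chs.~2, 12]{Te}). Their slopes $Z_\pm=\Psi_{\pm,2}/\Psi_{\pm,1}$ have the form
\begin{equation}\label{Z}
Z_+(z)=-\int\frac{d\nu_+(\lam)}{\lam-z},\qquad
Z_-(z)=z+b(0)+\int\frac{d\nu_-(\lam)}{\lam-z},
\end{equation}
with finite positive measures $\nu_\pm$, and they determine $H$. The diagonal Green's function at $n=0$ is $G=(Z_+-Z_-)^{-1}$. We call $H$ \emph{reflectionless on $E$} if
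\[
Z_-(\lam+i0)=\overline{Z_+(\lam+i0)}\quad\text{for a.e. }\lam\in E.
\]
All Toda flows preserve this property, because $M_t(z)$ is entire in $z$ and real for real $z$.

Put $\mathfrak l(\Psi)=\Psi_1+i\Psi_2$. For $z\in\overline{\C_+}\setminus\sigma$ we have $|\mathfrak l(\Psi_+)|\ge\|\Psi_+\|$, since $\Im Z_+<0$ in $\C_+$. In analogy with Johnson and Moser \cite{JM} we define
\begin{equation}\label{w}
w(z)=-\int_{\T^d}\frac{\mathfrak l(B\Psi_+)}{\mathfrak l(\Psi_+)}\,d\theta .
\end{equation}
This function is holomorphic in $\C_+$ and continues across $\R\setminus\sigma$. For $z\notin\sigma$, let $-u(z)$ be the exponential growth rate of $M_t\Psi_+$. Unique ergodicity gives $u=\Re w$ on a neighborhood of $\overline{\C_+}\setminus\sigma$, and $u(\bar z)=u(z)$. Hence $u$ is harmonic off $\sigma$, and
\begin{equation}\label{L0}
L(z,0)=|u(z)|,\quad z\notin\sigma .
\end{equation}
The rate $u$ is unchanged if $n=0$ is replaced by another site.

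For $z\in\C_+$ we may replace $\mathfrak l$ in \eqref{w} by the first coordinate, because $\partial_\om\log(1+iZ_+)$ has mean zero. This gives
\[
w(z)=p(z)-\int_{\T^d}\Big[p(\bH)(0,0)+2\frac{(p(\bH)_+\psi_+)(0)}{\psi_+(0)}\Big]d\theta .
\]
Thus $w-p$ is holomorphic at infinity and real for large real $z$.

\chapter{Lyapunov Exponents for Complex Phases}\label{c3}

For general quasi-periodic systems, $L(z,y)$ depends on $y$; this dependence is the subject of Avila's global theory \cite{Av}. We show that it cannot occur here.

\begin{thm}\label{rigid}
$L(z,y)=L(z,0)$ for all $z\in\C$ and $|y|<\eta$.
\end{thm}

\begin{proof}
Let $\mathcal X$ be the closure of the lattice translates of $\bH$ under coefficientwise, locally uniform convergence on $S_\eta$. It is compact and metrizable. Its elements solve the same equation as $\bH$, with the same upper and lower bounds. By continuity they have the same function $u$ in $\C_+$.

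Choose an ergodic shift-invariant probability measure $\mu$ on $\mathcal X$. The group $\Z\times\R$ acts ergodically on $\mathcal X\times\T^d$, by the shift on the first factor and the linear flow on the second. The transfer matrices and $M_t$ form an $SL_2(\C)$ cocycle $\mathcal M_v$, $v=(n,t)$, over this action. Set
\[
\Lambda_v(z,y)=\lim_{m\to\infty}\frac1m\iint\log\|\mathcal M_{mv}(z,X,x+iy)\|\,dx\,d\mu(X).
\]
Like $L$, each $\Lambda_v(z,\Im\theta)$ is plurisubharmonic. The inequality $\int\log\|M_t\|\,dx\ge tL(z,y)$ holds for every translate of $\bH$, hence on all of $\mathcal X$. Therefore
\begin{equation}\label{LL}
L\le\Lambda_{(0,1)}.
\end{equation}

\emph{Step 1.} For fixed $(z,y)$ we have $\Lambda_v=|\chi_y(v)|$ with a linear form $\chi_y$. Indeed, the action is Abelian and ergodic, so all pointwise exponents are almost everywhere constant. If $\Lambda_v>0$ for some $v$, the two Oseledets lines of $v$ are invariant under the whole action. The mean logarithmic expansion along either line is linear on $\Z\times\R$. The two forms add up to zero because the determinant is one.

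\emph{Step 2.} Let $z\in\C_+$. By a Neumann series, $Z_+$ is holomorphic in $\theta$, with values in the lower half-plane, for small $|\Im\theta|$, uniformly on $\mathcal X$. The corresponding line remains invariant by analytic continuation. Computing the exponents along it and using Cauchy's theorem, we find for small $y$
\[
\Lambda_{(n,t)}(z,y)=|n\gamma(z)+tu(z)|,\qquad
\gamma(z)=-\iint\log|Z_+/a(0)|\,dx\,d\mu .
\]
The function $\gamma$ is harmonic in $\C_+$ and equals $\log|z|+O(1)$ at infinity. It is nonnegative because $\psi_+$ decays, hence positive. So $q=u/\gamma$ is real-analytic in $\C_+$. It is nonconstant, since $u=\Re p+O(1)$.

A convex function that is constant near $0$ has its minimum there. Thus $|\chi_y(v)|\ge|\chi_0(v)|$ for all $|y|<\eta$ and $v\in\Z\times\R$, and by homogeneity for all $v\in\R^2$. It follows that $\chi_y$ is proportional to $\chi_0$. With $f=\Lambda_{(1,0)}$ this says
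\[
\Lambda_{(n,t)}(z,y)=|n+tq(z)|\,f(z,y).
\]
Consequently $f$ and all the functions $|q-s|f$, $s\in\R$, are plurisubharmonic on $\C_+\times S_\eta$.

\emph{Step 3.} Let $\mathcal L$ be the distributional Levi form in a fixed complex direction. Then $\mathcal Lf$ is a positive measure. On the open set where $|q-s|<\eps$, both functions $(\eps\pm(q-s))f$ are plurisubharmonic. There $\mathcal L(qf)$ is a measure with $|\mathcal L(qf)-s\mathcal Lf|\le\eps\mathcal Lf$. Hence $|\mathcal L(qf)-q\mathcal Lf|\le2\eps\mathcal Lf$ everywhere, and so $\mathcal L(qf)=q\mathcal Lf$. By polarization, and since $q$ depends only on $z$,
\[
0=\partial_z\partial_{\bar\theta_j}(qf)-q\,\partial_z\partial_{\bar\theta_j}f=(\partial_zq)\,\partial_{\bar\theta_j}f,\quad 1\le j\le d.
\]
The zeros of $\partial_zq$ form a closed null set. Thus $f(z,\cdot)$ is constant for almost every $z\in\C_+$.

By \eqref{LL} and \eqref{L0}, $L(z,y)\le L(z,0)$ for almost every $z\in\C_+$, and by conjugation for almost every $z\in\C$. Both sides are subharmonic in $z$, so the inequality holds everywhere. Finally, a convex function of $y$ with an interior maximum is constant.
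\end{proof}

\chapter{Floquet Solutions in the Time Variable}\label{c4}

Throughout this chapter $B$ is any traceless holomorphic $2\times2$ matrix function on $S_\eta$, with $\eta\le1$ and $\|B\|\le b_0$, whose Lyapunov exponent has the same value $L$ for all $|y|<\eta$. Constants depend only on $b_0,\eta,\om$.

We need two elementary facts. First, there is $\kappa>0$ such that every orbit segment of length $C\delta^{-\kappa}$ is $\delta$-dense in $\T^d$. This follows by averaging the Fourier series of a bump function along the segment and using \eqref{dio}. Second, let $\varphi\ge1$ be bounded on $[s_0,s_1)$ and let $0<\alpha<1$. Then
\begin{equation}\label{iter}
\varphi(s)\le K(s'-s)^{-m}\varphi(s')^{1-\alpha}\ \text{ for all }s<s'
\quad\Longrightarrow\quad\varphi(s_0)\le CK^{1/\alpha},
\end{equation}
with $C$ depending only on $m,\alpha,s_1-s_0$. To see this, take logarithms and iterate along $s_1-2^{-j}(s_1-s_0)$.

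\begin{lem}\label{growth}
For $|\Im\theta|\le\eta/2$ and $t\in\R$,
\[
\|M_t(\theta)\|\le e^{L|t|}Q(|t|),\qquad Q(t)=\exp\big(C\log^{2\kappa+1}(2+t)\big).
\]
\end{lem}

\begin{proof}
It suffices to treat $t\ge0$. Put $\alpha=1/(2\kappa+1)$ and
\[
F(t,s)=1+\sup\{\log\|M_{t'}(\theta)\|-Lt':0\le t'\le t,\ |\Im\theta|\le s\}.
\]
Then $F(2t,s)\le2F(t,s)$. Fix $0\le s<s'<\eta$, put $\eps=(s'-s)/2$, and let $|y|\le s+\eps$. Write $F=F(t,s')$ and $\ell(t)=\int\log\|M_t(x+iy)\|\,dx\ge Lt$.

\emph{Step 1.} Let $v\le0$ be continuous, subharmonic, and $1$-periodic on $|\Im\zeta|\le\eps$, with mean $-m$ on the real line. Consider its Fourier coefficients $v_n$ as functions of $\Im\zeta$. The function $v_0$ is convex with values in $[-2m,0]$. Hence $|v_n|\le2m$, and $v_0''$ has mass at most $Cm/\eps$ on $[-\eps/2,\eps/2]$. Positivity of $\Delta v$ gives $|v_n''-4\pi^2n^2v_n|\le v_0''$. Solving on that interval yields $|v_n(0)|\le Cm/(\eps|n|)$ for $n\neq0$. By Parseval's identity,
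\[
\|v(\cdot+\xi)-v\|_{L^1(\T)}\le Cm|\xi|^{1/2}/\eps .
\]

Apply this in each variable to $v=\log\|M_t(\cdot+iy)\|-Lt-F$, and integrate over the other variables. This gives $\|v(\cdot+\xi)-v\|_1\le CF|\xi|^{1/2}/\eps$ for $\xi\in\R^d$. Also $|v(\cdot+\om t')-v|\le2b_0|t'|$. Every $\xi\in\T^d$ is within $\delta$ of some $\om t'$ with $|t'|\le C\delta^{-\kappa}$. Taking $\delta=(F/\eps)^{-2\alpha}$ and averaging over $\xi$, we obtain
\begin{equation}\label{conc}
\int\big|\log\|M_t(x+iy)\|-\ell(t)\big|\,dx\le C(F/\eps)^{1-\alpha}.
\end{equation}

\emph{Step 2.} The distance $2\log\|g^{-1}g'\|$ on the hyperbolic space $SL_2(\C)/SU(2)$ satisfies Gromov's four-point inequality \cite[III.H.1]{BH},
\[
d_{02}+d_{13}\le\max(d_{01}+d_{23},\,d_{03}+d_{12})+C.
\]
Apply it to the points $M_{t_j}^{-1}$, first for the times $0,t,2t,3t$ and then for $0,t,2t,4t$. Integrating and using \eqref{conc}, we get, with $e(t)=C(F(t,s')/\eps)^{1-\alpha}$,
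\begin{align*}
2\ell(2t)&\le\max\{2\ell(t),\ \ell(3t)+\ell(t)\}+e(t),\\
\ell(2t)+\ell(3t)&\le\max\{\ell(t)+\ell(2t),\ \ell(4t)+\ell(t)\}+e(t).
\end{align*}
Let $I(t)=\ell(2t)-\ell(t)$. If $I(t)>e(t)$, the first maximum must be attained at its second entry, and then so must the second. Adding the inequalities gives $I(2t)\ge2I(t)-2e(t)$.

Now $e(2^jt)\le2^{j(1-\alpha)}e(t)$. Put $C_1=1+\sum_{j\ge0}2^{-j\alpha}$. If $I(t)>C_1e(t)$, induction shows that $2^{-j}I(2^jt)\ge I(t)-(C_1-1)e(t)$ for all $j$. The left side tends to $Lt$. In all cases, therefore, $I(t)\le Lt+C_1e(t)$. Summing over dyadic scales gives
\[
\ell(t)-Lt\le C\log(2+t)\,e(t).
\]

\emph{Step 3.} By \eqref{conc}, the mean of the positive part of $\log\|M_t\|-Lt$ obeys the same bound. The submean inequality on polydiscs of radius $\eps$ now gives
\[
F(t,s)\le C\log(2+t)(s'-s)^{-d-1}F(t,s')^{1-\alpha}.
\]
The lemma follows from \eqref{iter}.
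\end{proof}

\begin{thm}\label{floq}
Suppose $L>0$ and put $N=\log(3+1/L)$.\\
(i). The system is uniformly hyperbolic on $S_{\eta/3}$, with holomorphic stable and unstable lines.\\
(ii). If these line bundles are topologically trivial over $\T^d$, they have holomorphic sections $Y_s,Y_u$ with $\det(Y_u,Y_s)=1$ and
\[
M_tY_u=e^{\beta t}Y_u(\cdot+\om t),\quad M_tY_s=e^{-\beta t}Y_s(\cdot+\om t),\quad\Re\beta=L,
\]
such that both sections satisfy
\begin{equation}\label{Y}
\sup_{S_{\eta/5}}\|Y\|\le e^{CN},\qquad\max_{\T^d}\|Y\|\le e^{C\sqrt N}\min_{\T^d}\|Y\|.
\end{equation}
\end{thm}

\begin{proof}
We begin with an observation. Let $X$ be holomorphic, with $\|X\|$ periodic. Then $m(y)=\log\max_x\|X(x+iy)\|$ is convex. Suppose $m(y')\le m(y)+K$ for $|y'-y|\le\eps$, where $K\ge1$. By convexity, $m(y')\le m(y)+1$ for $|y'-y|\le\eps/K$. By Cauchy's estimate, $\|X\|\ge e^{m(y)}/2$ on a ball of radius $c\eps/K$ in $\T^d+iy$. Hence
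\begin{equation}\label{hit}
\begin{gathered}
\text{every orbit segment of length $C(K/\eps)^\kappa$ in $\T^d+iy$}\\
\text{contains a point where $\|X\|\ge e^{m(y)}/2$.}
\end{gathered}
\end{equation}

(i). Apply this to $X=M_t$. Here $m(y)\ge Lt$, and Lemma~\ref{growth} allows $K=1+\log Q(t)$. Moving $\theta$ by $\om t'$ changes $\log\|M_t\|$ by at most $2b_0|t'|$. So $\log\|M_t(\theta)\|\ge Lt-o(t)$, uniformly for $|\Im\theta|\le\eta/3$. For a continuous $SL_2(\C)$ cocycle over a homeomorphism of a compact metric space, uniform exponential growth is equivalent to a continuous hyperbolic splitting \cite{DFLY}.

Near a given $\theta_0$, the stable line is the uniform limit of the lines spanned by $M_{t_j}(\theta)^{-1}v$, where $t_j\to\infty$, $\om t_j\to0$ in $\T^d$, and $v$ is transversal to the unstable line at $\theta_0$. It is therefore holomorphic. The unstable line is treated in the same way.

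(ii). The strip is a product of annuli, so by Oka's principle the unstable bundle has a nowhere vanishing holomorphic section $Y$. Then $(B-\partial_\om)Y$ is a holomorphic multiple of $Y$. By \eqref{dio} the multiplier equals $\beta+\partial_\om\chi$, with $\beta$ constant and $\chi$ holomorphic. Put $Y_u=e^\chi Y$, and determine $Y_s$ by $\det(Y_u,Y_s)=1$. These sections have the stated evolution.

Fix $y$ and let $\theta$ minimize $\|Y_u\|$ on $\T^d+iy$. Decompose $M_tY_s(\theta)$ into $q(t)M_tY_u(\theta)$ and a vector orthogonal to it, whose length is $\|M_tY_u(\theta)\|^{-1}$. Differentiation gives
\[
|\dot q|\le2b_0\|M_tY_u(\theta)\|^{-2}\le2b_0e^{-2Lt}\|Y_u(\theta)\|^{-2}.
\]
Since $q(\infty)=0$, we obtain
\begin{equation}\label{ang}
\|Y_u(\theta)\|\,\|Y_s(\theta)\|\le1+b_0/L .
\end{equation}

Let $m_u,m_s$ be the functions $m$ of the two sections. Their sum is nonnegative. Put $\varphi(\varsigma)=1+\max_{|y|\le\varsigma}(m_u+m_s)$, and let $|y|\le\varsigma<\varsigma'<\eta/4$. If $\xi$ is a subgradient of $m_s$ at $y$, then
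\[
m_u(y')+\xi\cdot(y'-y)\le m_u(y)+\varphi(\varsigma'),\quad|y'|\le\varsigma'.
\]
So \eqref{hit} applies to $e^{-i\xi\cdot\theta}Y_u$, with segments of length $R=C(\varphi(\varsigma')/(\varsigma'-\varsigma))^\kappa$. By Lemma~\ref{growth}, $\|Y_u(\cdot+\om t)\|\le Q(t)\|Y_u\|$ for $t\ge0$. It follows that
\begin{equation}\label{osc}
\max\|Y_u\|\le2Q(R)\min\|Y_u\|\quad\text{on }\T^d+iy .
\end{equation}
Negative times give the same bound for $Y_s$. Together with \eqref{ang}, this yields
\[
\varphi(\varsigma)\le CN+C\big(\varphi(\varsigma')/(\varsigma'-\varsigma)\big)^{1/2}.
\]
Applying \eqref{iter} to $1+\varphi/N$, we get $\varphi(\eta/5)\le CN$. The second bound in \eqref{Y} now follows from \eqref{osc}.

Finally, multiply $Y_u$ and divide $Y_s$ by a suitable function $\mathrm{const}\cdot e^{2\pi ik\cdot\theta}$, so that $m_u(0)=0$ and $m_u$ has a subgradient of size at most $\pi$ at $0$. For $|y|\le\eta/5$ we then have $m_u\ge-C$, hence $m_s\le CN$. Convexity and $m_s(0)\ge0$ give $m_s\ge-CN$, hence $m_u\le CN$.
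\end{proof}

\begin{rem}
Lemma~\ref{growth} adapts the subharmonic estimates and the avalanche principle of Goldstein and Schlag \cite{GS}. For the relation of that principle to negative curvature see \cite{OR}. For discrete one-frequency cocycles, Theorem~\ref{floq}~(i) is due to Avila \cite{Av} (see also \cite{AJS}), and estimates related to (ii) appear in \cite{Av2}.
\end{rem}

\chapter{Admissible Sets}\label{c5}

This chapter is purely function-theoretic. The functions $u,w$ are those attached to $E$ by \eqref{u}, and constants may depend on $E$.

\begin{lem}\label{struct}
Let $E$ be $p$-regular. Then
\begin{equation}\label{TG}
w'=(r+1)\,T\,\Gamma,\qquad\Gamma(z)=\int\frac{d\nu(\lam)}{z-\lam},
\end{equation}
where $T$ is a real monic polynomial of degree $r+1$, $\nu$ is a probability measure with support $E$, and $\Re\Gamma(\lam+i0)=0$ a.e.\ on $E$. Moreover:\\
(i). The set $\mathcal N(E)$ has at most $r+1$ points.\\
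(ii). Two gaps with the same frequency $V$ are separated by a zero of $T$. In particular, at most $r+2$ gaps share a frequency.\\
(iii). $h(J)\ge c|J|^{r+3}$ for every bounded gap $J$.
\end{lem}

\begin{proof}
Let $E_g$ be obtained from $E$ by filling in all but the first $g$ bounded gaps, and let $u_g,w_g$ be its functions. The maximum principle gives $|u_g-u|\le\max_{E_g}|u|\to0$. Let $R_g$ be the monic polynomial whose zeros are the band edges of $E_g$. Then $w_g'R_g^{1/2}$ is a real polynomial of degree $g+r+1$. By Rolle's theorem it has a zero $c_j$ in each bounded gap. So \eqref{TG} holds for $E_g$ with $\Gamma_g=R_g^{-1/2}\prod(z-c_j)$. This function is the Cauchy transform of a probability measure on $E_g$, and its argument is $-\pi/2$ there.

Along a subsequence these measures and arguments converge weakly. This gives \eqref{TG} and the assertion about $\Re\Gamma$. If $\nu$ vanished near a point of $E$, then $w$ would continue analytically through that point and be constant on the nearby part of $E$. This is impossible, as $E$ has no isolated points.

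The function $\Gamma$ has no zero on the rays, and $\Gamma'\le-c$ on the bounded gaps. Rolle's theorem now proves (i). Integration of \eqref{TG} gives
\begin{equation}\label{V}
V(J)=(r+1)\int_{(\lam,\infty)}T\,d\nu,\quad\lam\in J,
\end{equation}
which proves (ii). For any subinterval $J'$ of $J$, integrating $u'$ on the longer side of the minimum of $|\Gamma|$ gives
\begin{equation}\label{hJ}
h(J)\ge c|J'|^2\inf_{J'}|T|\,\inf_{J'}|\Gamma'| .
\end{equation}
To obtain (iii), choose $J'$ of length $c|J|$ at distance at least $c|J|$ from the zeros of $T$.
\end{proof}

For the rest of this chapter $E$ is admissible. Thus at most $r+2$ gaps carry any one label, and $|J|\le Ce^{-c|k(J)|}$.

\begin{lem}\label{sep}
There is $A>0$ such that gaps with different labels satisfy
\begin{equation}\label{sepa}
\dist(J,J')\ge c(1+|k(J)|+|k(J')|)^{-A}.
\end{equation}
Moreover, $E$ is weakly homogeneous, that is,
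\[
\limsup_{s\downarrow0}s^{-1}|E\cap(x-s,x+s)|>0\quad\text{for all }x\in E.
\]
\end{lem}

\begin{proof}
Let $x\in E$ and $I=[x-s,x+s]$, and let $\delta_x$ be the distance from $x$ to the zeros of $T$. We first find $s_0>0$, independent of $x$, such that
\begin{equation}\label{dens}
|E\cap I|\ge s/2\quad\text{if }0<s\le\min(s_0,\delta_x/2).
\end{equation}
For $s\le\delta_x/2$, the function $|T|$ is comparable to $|T(x)|$ on the disc of radius $s$ about $x$. Put $m=s|T(x)\Im\Gamma(x+is)|$. Then
\[
m\le Cs|w'(x+is)|\le C\max_{|z-x|\le2s}|u|,
\]
which is uniformly small when $s_0$ is small.

Since $\nu(I)\le2s|\Im\Gamma(x+is)|$, formula \eqref{V} shows that the frequencies of the gaps meeting $I$ differ by at most $Cm$. Their labels are distinct by Lemma~\ref{struct}~(ii). By \eqref{dio}, all of these gaps, with at most one exception, have $|k|\ge cm^{-1/\tau}$. On $I\setminus E$ we have $|\Gamma'|\ge|\Im\Gamma(x+is)|/(2s)$, so \eqref{hJ} gives $|J\cap I|\le Cs(h(J)/m)^{1/2}$. By \eqref{adm}, the nonexceptional gaps cover at most $s/2$ once $s_0$ is small. The exceptional gap lies on one side of $x$. This proves \eqref{dens}.

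The boundary argument of $i\Gamma$ is bounded by $\pi/2$ in modulus and vanishes a.e.\ on $E$. The exponential Herglotz representation therefore gives
\[
\Big|s\frac{d}{ds}\log|\Gamma(x+is)|\Big|\le1-\int_E\frac{s^2|\lam-x|\,d\lam}{((\lam-x)^2+s^2)^2}.
\]
Put $W(s)=s|\Gamma(x+is)|\prod_{T(\zeta)=0}(|x-\zeta|+s)$. For $s\le s_0$ we get $sW'/W\ge c$: by \eqref{dens} if $s\le\delta_x/2$, and from the product otherwise. Hence
\[
\int_I|T|\,d\nu\le2W(s)\le Cs^c .
\]
Together with \eqref{V} and \eqref{dio}, this proves \eqref{sepa}.

If $x$ is an endpoint of a gap, then by \eqref{sepa} the other gaps cover only $o(s)$ of $I$. Suppose now that $x$ is neither such an endpoint nor an interior point of $E$. Let $s_K$ be its distance from the gaps with $|k|\le K$. Then $0<s_K\to0$. For the infinitely many $K$ with $s_{K+1}<s_K$, \eqref{sepa} gives $s_K\ge cK^{-A}$. On the other hand, gaps cover at most $Ce^{-cK}$ of $(x-s_K,x+s_K)$. This proves weak homogeneity.
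\end{proof}

The next lemma will provide bounded generators for the motion in each of the $d$ phases.

\begin{lem}\label{interp}
For $1\le j\le d$ there is a holomorphic function $\Phi_j$ in $\C_+$ with bounded real part such that $\Im\Phi_j=\pi k_j(J)$ on every gap $J$.
\end{lem}

\begin{proof}
Fix $c_1>0$ such that the gaps with label $k$ have length at most $\eps_k=e^{-c_1|k|}$ for large $|k|$, and put $c_2=c_1/48$. We claim the following for a sufficiently large fixed $K$. Let $F_0$ be holomorphic in $\C_+$ and continuous up to $\R$, with $|F_0|\le1/10$. Let $\kappa_k\in[c_2|k|,3c_2|k|]$ for $|k|>K$. Then there is a holomorphic $F$ such that
\[
|\Im F|\le\frac\pi4,\qquad
\Re F|_J=\begin{cases}\Re F_0|_J,&|k(J)|\le K,\\ \kappa_{k(J)},&|k(J)|>K.\end{cases}
\]

The claim implies the lemma. Indeed, the Cauchy integral of a smooth compactly supported function provides a bounded $F_*$ with $\Re F_*=\pi k_j(J)$ on the finitely many gaps with $|k|\le K$. For small $\delta>0$, apply the claim with $F_0=\delta F_*$, $\kappa_k=2c_2|k|+\delta\pi k_j$, and again with $F_0=0$, $\kappa_k=2c_2|k|$. Then $i/\delta$ times the difference is the desired $\Phi_j$.

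To prove the claim, start from $F=F_0$ and treat the labels with $|k|>K$ one at a time, in order of increasing $|k|$. For the current label write $\eps=\eps_k$ and $\kappa=\kappa_k$. Pick a point $x_i$ in each of its gaps, and set
\[
t(z)=\min_i|z-x_i|,\qquad U_k=\{z\in\overline{\C_+}:t(z)\le2\eps^{1/4}\}.
\]
By \eqref{sepa}, $U_k$ meets no gap with an earlier label. It meets an earlier $U_l$ only if $|l|\le C\log|k|$.

Each step will introduce an error of at most $Ce^{-c|k|}$. For large $K$, the sum $e$ of the errors made so far stays below $1/10$. We maintain the bounds
\begin{equation}\label{ind}
|\Im F|\le\tfrac\pi8+e,\qquad-\tfrac1{10}-e\le\Re F(z)\le1+e+\max\{\kappa_l:z\in U_l\},
\end{equation}
where $l$ runs over the treated labels and an empty maximum is $0$. In particular, $-1\le\Re F\le C\log|k|\le\kappa$ on $U_k$. Define
\[
S=\Big(\sum_i\frac{\eps^{1/2}}{\eps-i(z-x_i)}\Big)^{1/4},\quad
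\Theta=\frac1{e^{-\kappa}+1/S},\quad F^\sharp=\log(e^F+\Theta).
\]
Then $|\arg\Theta|\le\pi/8$ and $|\Theta|\le\min(e^\kappa,|S|)$. So on $U_k$,
\[
|\Im F^\sharp|\le\max(|\Im F|,\pi/8),\qquad\Re F\le\Re F^\sharp\le\kappa+1.
\]
We have $|S|\ge c\eps^{-1/8}$ for $t\le2\eps$ and $|S|\le C\eps^{1/16}$ for $t\ge\eps^{1/4}$. Also $e^{c_2|k|}\le e^\kappa\le\eps^{-1/16}$. Hence $F^\sharp-\kappa=O(e^{-c|k|})$ in the first region, and $F^\sharp-F=O(e^{-c|k|})$ in the second.

Let $\tilde F$ equal $\kappa$ for $t\le\eps$, equal $F^\sharp$ for $2\eps\le t\le\eps^{1/4}$, and equal $F$ off $U_k$. In the two remaining regions, take convex combinations with weights linear in $t$. Then $\bar\partial\tilde F$ is supported in these regions, where it is $O(e^{-c|k|}/t)$. Its planar Cauchy transform $v$ is continuous on $\C$, holomorphic in the lower half-plane, and $O(e^{-c|k|})$. Replace $F$ by
\[
\tilde F(z)-v(z)+\overline{v(\bar z)} .
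\]
This function is holomorphic in $\C_+$, satisfies \eqref{ind}, and has the same real part on $\R$ as $\tilde F$. Its real part is thus $\kappa$ on the current gaps and is unchanged on the earlier ones. The successive functions converge locally uniformly in $\C_+$ and up to each open gap, which proves the claim.
\end{proof}

\begin{lem}\label{dct}
$\Omega=\overline\C\setminus E$ is a regular Widom domain in which the Direct Cauchy Theorem holds.
\end{lem}

\begin{proof}
Regularity follows from weak homogeneity and Wiener's criterion. The characters of $\pi_1(\Omega)$ are the families $x_J\in\R/\Z$ indexed by the bounded gaps, with the product topology. We use the criteria of Widom and of Hayashi and Hasumi, as given in \cite[Thms.~1.1, 1.2, Lemma~3.4]{CSYZ}. The domain is of Widom type if every character admits a nonzero bounded character-automorphic function. The Direct Cauchy Theorem then holds if, as the character tends to the identity, such functions can be chosen with value $1$ at $\infty$ and norm tending to $1$. The character group is connected, so by taking products it suffices to consider characters near the identity.

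Write $\mathcal C\xi(z)=\int\xi(\lam)(\lam-z)^{-1}d\lam$ and let $\delta>0$. Suppose that $\xi\in L^1$ is real, vanishes on the rays, equals a constant congruent to $x_J$ modulo $1$ on each bounded gap, and satisfies $\Re\mathcal C\xi\le\delta$. Then $\exp(\mathcal C\xi)$ continues to a character-automorphic function with character $(x_J)$, value $1$ at $\infty$, and norm at most $e^\delta$. We construct such a $\xi$ when $K=K(\delta)$ is large and the $x_J$ with $|k(J)|\le K$ are sufficiently small.

Begin with a smooth $\xi$ that is correct on those gaps and on the rays, with $|\xi'|\le1$ and $|\mathcal C\xi|\le\delta/2$. Treat the other labels in order, with $\eps_k$ and $t$ as in the preceding proof. Put $\varrho=\eps_k^{1/2}$. Inductively, $\xi$ will have jumps only at endpoints of treated gaps, and $|\xi'|\le C|k|^d/\varrho$ elsewhere. Let $(\alpha_i,\beta_i)$ be the current gaps. For $s_i\in[0,1]$ put
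\[
\Xi(z)=\sum_i\log\frac{(z-\alpha_i)^{s_i}(z-\beta_i)^{1-s_i}}{z-\alpha_i+i\varrho},\qquad\xi^\sharp=\frac1\pi\Im\Xi\big|_\R .
\]
Then $\Xi=\mathcal C\xi^\sharp$ and $\Re\Xi\le C\varrho$ in $\C_+$, while $\xi^\sharp=O(\varrho/t)$ for $t\ge\varrho$. The function $\xi^\sharp$ jumps by $-s_i$ at $\alpha_i$ and by $s_i-1$ at $\beta_i$. Elsewhere its derivative is $O(1/\varrho)$ and independent of the $s_i$.

Let $\phi(\lam)$ be the integral of $(\xi+\xi^\sharp)'$ over the part of the current open gaps to the left of $\lam$. Then $|\phi|\le C|k|^d\varrho$. By \eqref{sepa} there is a cutoff $\chi$, with $|\chi'|\le C|k|^A$, that equals $1$ for $t\le c|k|^{-A}$ and vanishes on all earlier gaps. Add $\chi(\xi^\sharp-\phi)$ to $\xi$.

The new function is constant on each current gap. Modulo $1$, its value on the $i$th one is $-s_i$ plus a number independent of all the parameters, so it can be made equal to $x_J$. The derivative bound increases by at most $C/\varrho$, which preserves the induction hypothesis. The increment differs from $\xi^\sharp$ by $(\chi-1)\xi^\sharp-\chi\phi$. This difference is $O(e^{-c|k|}/(1+|\lam|))$ and has Lipschitz constant at most $e^{C|k|}$, so its Cauchy transform is $O(|k|e^{-c|k|})$. Thus $\sup\Re\mathcal C\xi$ increases by at most $Ce^{-c|k|}$. The $L^1$ norm of the increment obeys the same bound. Summing over $|k|>K$ completes the proof.
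\end{proof}

\chapter{Analytic Quasi-Periodic Solutions of the Toda Hierarchy}\label{c6}

We need three more lemmas. The first concerns an $\om$-analytic solution, with $u,w$ as in Chapter~\ref{c2}. It says that reflection forces a resonance.

\begin{lem}\label{res}
Let $z$ lie in a bounded subset of $\overline{\C_+}\setminus\sigma$, with $u(z)\ne0$, and put $N=\log(3+1/|u(z)|)$. Let $e_\pm$ be unit vectors on the Weyl lines at $\theta=0$. If $|\det(\bar e_+,e_-)|\ge\eps|\det(e_+,e_-)|$ with $\eps>0$, then there is $k\in\Z^d$ with
\[
|k|\le CN,\qquad|\Im w(z)-\pi k\cdot\om|\le\frac{e^{C\sqrt N}\Im z}{|\det(e_+,e_-)|}.
\]
Here $C$ may depend on $\eps$ and on the bounded set.
\end{lem}

\begin{proof}
By Theorem~\ref{rigid} we may apply Theorem~\ref{floq}. Over a minimal base, a continuous invariant line field of a uniformly hyperbolic system is either the stable or the unstable one. So the Weyl lines are these two, in some order. The first is trivialized by $\mathfrak l$, and the second is dual to it. Denote the resulting sections by $Y_\pm$, with $M_tY_\pm=e^{\mp\beta t}Y_\pm(\cdot+\om t)$, changing the sign of $\beta$ if necessary.

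By \eqref{w}, $w=\beta-2\pi ik_0\cdot\om$, where $k_0$ is the winding vector of $\mathfrak l(Y_+)$. By \eqref{Y}, this function is bounded by $e^{CN}$ on $S_{\eta/5}$. On $\T^d$ its modulus is at least $\|Y_-\|^{-1}\ge e^{-CN}$. A Fourier truncation of degree $CN$ therefore has no zeros on $\T^d$ and has the same winding vector. Hence $|k_0|\le CN$.

Put $R(\theta)=\det\big(\overline{Y_+(\bar\theta)},Y_-(\theta)\big)$. Since $B$ is traceless, on $\T^d$ we have
\[
(\partial_\om+2i\Im\beta)R=\det\big((B(\bar z)-B(z))\bar Y_+,Y_-\big).
\]
By \eqref{Y}, the right side is bounded by $e^{C\sqrt N}\Im z/|\det(e_+,e_-)|$. On the other hand, $|R(0)|\ge\eps$, and $|R|\le e^{CN}$ on $S_{\eta/5}$. So some Fourier coefficient of $R$ of order at most $CN$ has modulus at least $cN^{-d}$. Taking that coefficient in the last equation proves the lemma.
\end{proof}

For a real polynomial $f$, let $H_f$ be the value at $t=1$ of the solution of \eqref{lax} with $p$ replaced by $f$ and initial value $H$. The next lemma rests on the $QR$ factorization of Symes \cite{Sy}.

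\begin{lem}\label{qr}
The map $f\mapsto H_f$ extends holomorphically to complex polynomials with $\|f\|:=\max_{\sigma(H)}|f|<1/10$. There $\|H_f-H\|\le C\|H\|\,\|f\|$, with an absolute constant $C$.
\end{lem}

\begin{proof}
Let $U(t)$ be the unitary propagator of the Lax equation and put $R(t)=U(t)e^{tf(H)}$. Then $\dot RR^{-1}$ is the diagonal part of $f(H(t))$ plus $2f(H(t))_+$. So $R=R(1)$ and its inverse are upper triangular with positive diagonal. Moreover,
\[
R^*R=e^{2f(H)},\qquad H_fR=RH .
\]
Let $A_n$ be the compression of $e^{2f(H)}$ to $\ell^2((-\infty,n])$. Triangularity gives
\[
d_n:=A_n^{-1}(n,n)=R(n,n)^{-2},\qquad
e_n:=\frac{A_n^{-1}(n-1,n)}{d_n}=-\frac{R(n-1,n)}{R(n-1,n-1)}.
\]
Comparing entries in $H_fR=RH$, we find
\[
a_f(n)=a(n)(d_n/d_{n+1})^{1/2},\qquad b_f(n)=b(n)+a(n)e_{n+1}-a(n-1)e_n .
\]
For complex $f$ we have $\|A_n-1\|\le e^{2\|f\|}-1<1/4$. The Neumann series for $A_n^{-1}$ now gives both assertions.
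\end{proof}

We shall use a theorem of Poltoratski and Remling \cite[Thm.~1.1]{PR}: if the real part of a Herglotz function vanishes a.e.\ on a weakly homogeneous set, then its measure has no singular part on that set.

We also recall the following from \cite[Chs.~3--6]{BGHT}. Let $\Sigma$ be a union of $g+1$ disjoint compact intervals. The finite-gap operators with spectrum $\Sigma$ are reflectionless on $\Sigma$. They are parametrized by one Dirichlet point in the closure of each bounded gap, together with, for an interior point, the choice of which of $Z_\pm$ has a pole there. The Abel map identifies them with $\R^g/\Z^g$. The flow of a real polynomial $f$ is then the translation with velocity $V^\Sigma(f)$, the vector of frequencies $V(J)$ of $\Sigma$ for $p=f$.

\begin{lem}\label{appr}
Let $H$ be reflectionless on a weakly homogeneous compact set $E$, and let $\sigma(H)$ be the union of $E$ and a finite set. Then $H$ is a coefficientwise limit of finite-gap operators with spectra
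\[
\Sigma_m=\{\lam\in\R:\dist(\lam,\sigma(H))\le\delta_m\},\qquad\delta_m\downarrow0 .
\]
\end{lem}

\begin{proof}
If an eigenfunction vanishes at $n=0$, then under the flow $\tl_0$ it has $\dot\psi(0)=2a(0)\psi(1)\ne0$. By a diagonal argument we may therefore assume that $G$ has a pole at every point of $\sigma(H)\setminus E$.

Consider the measure $\nu_++\nu_-$ of $-1/G$. By \cite{PR} it is absolutely continuous on $E$, and $\nu_+=\nu_-$ there because $H$ is reflectionless. Off $E$ it consists of atoms at the zeros of $G$. Each atom belongs to just one of $\nu_\pm$, since otherwise it would be an eigenvalue of $H$.

The function $G$ increases on each bounded component $(\alpha,\beta)$ of $\R\setminus\sigma(H)$. Choose $\mu\in[\alpha,\beta]$ with $G<0$ on $(\alpha,\mu)$ and $G>0$ on $(\mu,\beta)$. Define $H_m$ by taking as Dirichlet points the points of the closed gaps of $\Sigma_m$ nearest to the corresponding $\mu$, with the same choices of poles as for $H$.

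The boundary arguments of $G_m$ converge a.e.\ to those of $G$, and they agree outside a fixed interval. By the exponential representation, $\log(G_m/G)\to0$ in $H^2(\C_+)$. Hence $b_m(0)\to b(0)$ and $\nu_{m,+}+\nu_{m,-}\to\nu_++\nu_-$ weakly. Along a subsequence the densities converge a.e.\ on $E$. By Fatou's lemma and the choice of poles, any weak limits $\nu'_\pm$ of $\nu_{m,\pm}$ satisfy $\nu_\pm'\ge\nu_\pm$. Their sum is $\nu_++\nu_-$, so $\nu_\pm'=\nu_\pm$. Convergence of the moments now gives convergence of the coefficients.
\end{proof}

We can now prove the classification.

\begin{thm}\label{main}
Assume \eqref{dio}, and let $H(t)$ be a bounded real-valued solution of $\tl_r$. The following are equivalent.\\
(i). The solution is $\om$-analytic.\\
(ii). There is a $(p,\om)$-admissible set $E$ such that $H(0)$ is reflectionless on $E$ and
\[
E\subseteq\sigma(H(0))\subseteq E\cup\mathcal N(E).
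\]
\end{thm}

\begin{proof}
Assume (i), and let $u,w$ be as in Chapter~\ref{c2}.

\emph{The spectrum.} Suppose $L(\lam,0)>0$ for some real $\lam$. By Theorems~\ref{rigid} and \ref{floq}~(i), the system is uniformly hyperbolic at $\lam$. It remains so for nearby $z$, with a splitting that is holomorphic in $z$. For nonreal $z$ this is the splitting into Weyl lines. The order of the two lines is constant on the upper half-disc and, by conjugation, the same on the lower one. So the Weyl lines extend holomorphically and transversally across $\lam$. The Green's function extends with them, and $\lam\notin\sigma$.

Thus $L(\cdot,0)=0$ on $\sigma$. By \eqref{L0} and upper semicontinuity, $u$ extends continuously by $0$ to $\sigma$. Let $E\subseteq\sigma$ be the support of $\Delta u$. It has no isolated points, since these would be removable. It is nonempty, since otherwise $u-\Re p$ would be constant and $\sigma$ would be finite. So $E$ is $p$-regular, $u$ and $w$ are its functions, and $\sigma\subseteq E\cup\mathcal N(E)$.

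\emph{The gaps.} Apply Lemma~\ref{res} at a point of a bounded gap $J$ where $|u|=h(J)$. The Weyl lines are real there, so the hypothesis holds with $\eps=1$. Since $\Im z=0$, we get $V(J)=k\cdot\om$ with $|k|\le C\log(3+1/h(J))$. This is \eqref{adm}.

\emph{Absence of reflection.} For almost every $\lam\in E$, the limits $Z_\pm(\lam+i0)$ for $H(0)$ are finite and distinct. By Lemma~\ref{struct} we may also assume that $w'$ has a finite, nonzero, purely imaginary nontangential limit at $\lam$. Then for small $\delta>0$,
\[
w(\lam+i\delta)=w(\lam+i0)+O(\delta),\qquad|u(\lam+i\delta)|\ge c\delta .
\]
Suppose $Z_-(\lam+i0)\ne\overline{Z_+(\lam+i0)}$. For large $m$, Lemma~\ref{res} at $z=\lam+i2^{-m}$ provides $k^{(m)}$ with
\[
|k^{(m)}|\le Cm,\qquad|\Im w(\lam+i0)-\pi k^{(m)}\cdot\om|\le C2^{-m/2}.
\]
By \eqref{dio}, the sequence $k^{(m)}$ is eventually constant. So the nontangential limit of $w$ at $\lam$ lies in the countable set $i\pi\Z^d\cdot\om$. By the Luzin--Privalov uniqueness theorem, this happens only on a null set. This proves (ii).

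\emph{The converse.} Assume (ii). By Lemmas~\ref{struct} and \ref{sep}, Lemma~\ref{appr} applies to $H(0)$. Let $H_m$ be the approximants, and write $\Sigma=\Sigma_m$. Give each gap of $\Sigma$ the label of the gap of $E$ that contains it.

For real $f\in L^\infty(\Sigma)$, let $\Phi^f$ be holomorphic in $\C_+$ and real near infinity, with $\Re\Phi^f$ the bounded harmonic extension of $f$ to $\overline\C\setminus\Sigma$. If $f$ is a polynomial, the function $w$ of $\Sigma$ for $p=f$ is $f-\Phi^f$. Therefore
\[
V^\Sigma(f)=\big(-\pi^{-1}\Im\Phi^f|_J\big)_J .
\]
This formula extends $V^\Sigma$ to a weak-$*$ continuous linear map from $L^\infty(\Sigma)$ to $\R^g$, because harmonic measure on $\Sigma$ is absolutely continuous. Polynomials are weak-$*$ dense in the unit ball, and the range has finite dimension. So every $f\in L^\infty(\Sigma)$ can be replaced by a real polynomial with the same image and at most twice the norm.

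Apply this to $-\Re\Phi_j$ from Lemma~\ref{interp} and to $u|_\Sigma$, noting that $\Phi^{p-u}=p-w$. We obtain real polynomials $f_1,\dots,f_d$ and $f_0$ with
\begin{align*}
V^\Sigma(f_j)&=(k_j(J))_J,&\max_\Sigma|f_j|&\le C,\\
V^\Sigma(f_0)&=V^\Sigma(p)-(k(J)\cdot\om)_J,&\max_\Sigma|f_0|&\le2\max_\Sigma|u|,
\end{align*}
where $C$ does not depend on $m$.

Let $\bH_m(\theta)$ be the translate of $H_m$ by $(k(J)\cdot\theta)_J$ on its isospectral torus. This function is $\Z^d$-periodic in $\theta$, and
\[
\bH_m(\theta+\xi)=\bH_m(\theta)_{\xi_1f_1+\dots+\xi_df_d}.
\]
By Lemma~\ref{qr}, the $\bH_m$ are holomorphic and uniformly bounded on a strip independent of $m$. By Montel's theorem, a subsequence converges coefficientwise and locally uniformly to a function $\bH$. Being bounded and coefficientwise holomorphic, $\bH$ is holomorphic in norm.

The solution of $\tl_r$ starting at $H_m$ is $H_m(t)=\bH_m(\om t)_{tf_0}$. Since $u$ vanishes on $\sigma(H(0))$, we have $\max_{\Sigma_m}|u|\to0$. Lemma~\ref{qr} gives $\|H_m(t)-\bH_m(\om t)\|\to0$, locally uniformly in $t$. Passing to the limit in the integrated equation shows that $\bH(\om t)$ is a bounded solution with initial value $H(0)$. By uniqueness it equals $H(t)$.
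\end{proof}

\begin{cor}\label{cons}
Assume \eqref{dio}, and let $H(t)$ be an $\om$-analytic solution of $\tl_r$.\\
(i). The spectrum is purely absolutely continuous, apart from at most $r+1$ isolated eigenvalues.\\
(ii). The solution is a limit of finite-gap solutions, locally uniformly in $(n,t)$.\\
(iii). If $H(0)$ has no eigenvalues, then $a$ and $b$ are Bohr almost periodic on $\Z\times\R$.
\end{cor}

\begin{proof}
The diagonal Green's functions at $n=0,1$ are purely imaginary a.e.\ on $E$. So (i) follows from \cite{PR} and Lemmas~\ref{struct} and \ref{sep}. Item (ii) was shown in the preceding proof.

For (iii) we use the theorem of Sodin and Yuditskii \cite{SY} (see also \cite[Rem.~1.5]{VoY}). If $\overline\C\setminus E$ is a regular Widom domain with the Direct Cauchy Theorem, then every reflectionless Jacobi operator with spectrum $E$ is almost periodic. By Lemma~\ref{dct} this applies to each $H(t)$. Thus $(a,b)$ is an almost periodic function of $t$ with values in the Banach space of almost periodic sequences.
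\end{proof}

\begin{rem}
A finite union of intervals is admissible exactly when its frequencies lie in $\Z^d\cdot\om$. Without eigenvalues, this case gives the solutions of \cite{BGHT}.

For time-periodic solutions in $\ell^\infty(\Z)$, analyticity follows from Picard's theorem, and \eqref{dio} is automatic with $d=1$. By \eqref{V} only finitely many labels can then occur. So every such solution has finitely many gaps and at most $r+1$ eigenvalues.
\end{rem}

\chapter{Analytic Quasi-Periodic Solutions of the Kac-van Moerbeke Hierarchy}\label{c7}

Let $D=\rho S^++\rho^-S^-$, where we may take $\rho>0$. Separating even and odd sites turns $D$ into the Dirac-type operator of \cite{BGHT}, and $D^2=H_1\oplus H_2$. With $\rho_e(n)=\rho(2n)$ and $\rho_o(n)=\rho(2n+1)$, the coefficients of $H_1$ and $H_2$ are
\[
a_1=\rho_e\rho_o,\quad b_1=-\rho_e^2-(\rho_o^-)^2,\qquad
a_2=\rho_e^+\rho_o,\quad b_2=-\rho_e^2-\rho_o^2 .
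\]
If $\rho$ solves $\km_r$, then $H_1$ and $H_2$ solve $\tl_r$.

\begin{thm}\label{kmthm}
Assume \eqref{dio}. A bounded real-valued solution $\rho$ of $\km_r$ is $\om$-analytic if and only if there is a $(p,\om)$-admissible set $E\subset[0,\infty)$ such that, at $t=0$, $H_1$ is reflectionless on $E$ and
\[
E\subseteq\sigma(H_1),\qquad\sigma(H_1)\cup\sigma(H_2)\subseteq E\cup\mathcal N(E).
\]
If in addition $D$ has no eigenvalues, then $\rho$ is almost periodic on $\Z\times\R$.
\end{thm}

\begin{proof}
If $\rho$ is $\om$-analytic, so are $H_1$ and $H_2$. Their spectra are nonnegative and agree off $0$, so they have the same set $E$ of nonisolated points. Necessity now follows from Theorem~\ref{main}.

Conversely, put $\tilde E=\{\lam:\lam^2\in E\}$ and $\tilde p(z)=p(z^2)$. Then $u(z^2)$ satisfies \eqref{u} for $\tilde E$ and $\tilde p$. Each bounded gap $J$ of $E$ gives two gaps of $\tilde E$, with frequencies $\pm V(J)$ and height $h(J)$. If $\min E>0$, there is also a central gap, of frequency $0$. So $\tilde E$ is $(\tilde p,\om)$-admissible. Since $\sigma(D)$ is symmetric, $\tilde E\subseteq\sigma(D)\subseteq\tilde E\cup\mathcal N(\tilde E)$.

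Restriction to even sites maps the Weyl solutions of $D$ at $z$ to those of $H_1$ at $z^2$. On initial data this map is holomorphic and invertible for $z\ne0$, and it is real for real $z$. Hence $D$ is reflectionless on $\tilde E$. Now apply Theorem~\ref{main} and Corollary~\ref{cons} to $D$ and $\tilde p$.
\end{proof}

\begin{rem}
Let $H_1$ be an $\om$-analytic solution with $\min\sigma(H_1)>0$. The Miura-type construction of \cite[Ch.~7]{BGHT} gives a family $\rho_s$, $-1\le s\le1$, of $\km_r$ solutions. It is built from the combinations $\psi=(1-s)\psi_-+(1+s)\psi_+$ of the suitably signed Weyl solutions at $z=0$. The formal zero mode of $D$ on the odd sites is $1/(\rho_e\psi)$, which is square summable exactly when $|s|<1$. So $\rho_{\pm1}$ are always $\om$-analytic, whereas the intermediate solutions are $\om$-analytic if and only if $u(0)=0$.
\end{rem}

\appendix

\chapter{Examples, $r=0$}\label{app}

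For the original Toda and Kac-van Moerbeke lattices, $p(z)=z$, and the admissible sets can be listed in terms of free parameters. Choose $\vartheta>0$ and numbers $0\le\ell_k^\pm\le Ce^{-c|k|}$, and put
\begin{equation}\label{ant}
\mathcal D=\C_+\setminus\Big([0,i\pi\vartheta]\cup\bigcup_{0<k\cdot\om\le\vartheta}\big(i\pi k\cdot\om+[-\ell_k^-,\ell_k^+]\big)\Big).
\end{equation}

\begin{thm}
For $p(z)=z$, the function $w$ of an admissible set maps $\C_+$ conformally onto a domain \eqref{ant}. Every such domain arises in this way from an admissible set, which is unique up to translation.
\end{thm}

\begin{proof}
Here $T=z-x_0$. By the proof of Lemma~\ref{sep}, the right side of \eqref{V} is H\"older continuous in $\lam\in\R$, so $w$ is continuous up to $\R$. Moreover, $\Im w$ increases from $0$ to a maximum $\pi\vartheta$ at $x_0$ and then decreases to $0$. Thus $w(E)=[0,i\pi\vartheta]$. The rays cover the real axis, and each bounded gap is mapped to a horizontal segment attached to $w(E)$. By \eqref{adm}, $w(\R)=\partial\mathcal D$ for a domain \eqref{ant}.

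The number of preimages of a point is constant on each component of $\C\setminus\partial\mathcal D$. Since $w=z+O(1)$ at infinity, this number is one on $\mathcal D$ and zero on the lower half-plane. Being an open map, $w$ is therefore injective, and its image is $\mathcal D$.

Conversely, $\partial\mathcal D$ is locally connected because $\ell_k^\pm\to0$. So the conformal map $w:\C_+\to\mathcal D$ with $w=z+O(1)$ at infinity is continuous up to $\R$. It is unique up to a real translation of $z$. Extend $u=\Re w$ to $\C$ by $u(\bar z)=u(z)$. Near a real point where $u\ne0$, the boundary values of $\Im w$ are constant, so $u$ is harmonic there. Hence the support $E$ of $\Delta u$ is $p$-regular. Its bounded gaps are mapped into the horizontal slits, which gives \eqref{adm}.
\end{proof}

If $d\ge2$, infinitely many $k$ satisfy $0<k\cdot\om\le\vartheta$. Taking infinitely many $\ell_k^\pm$ positive gives $\om$-analytic Toda solutions with infinitely many gaps. Translating $E$ into $[0,\infty)$ gives such solutions of $\km_0$.

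If $\vartheta=k\cdot\om$ and both $\ell_k^\pm$ are positive, the upper side of the point $i\pi\vartheta$ corresponds to a point of $\mathcal N(E)$. This is where a standing soliton may be placed.

The domains \eqref{ant} are a temporal counterpart of the comb domains of Marchenko and Ostrovskii \cite{MO}. For $d=1$ and small gaps, time-periodic finite-gap solutions were parametrized by Deift, Kriecherbauer, and Venakides \cite{DKV}.

\end{document}
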